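\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Asymptotics of orthogonal polynomials for weights with infinitely many jumps and algebraic singularities}
\author{Claude}
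\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study orthogonal polynomials on $[-1,1]$ and on the unit circle for weights whose singular points may be infinite in number, and even dense. For a Jacobi weight multiplied by any function whose logarithm has bounded variation, and by a summable family of algebraic factors, we find the terms of order $1/n$ of the polynomials, of their leading coefficients and of their recurrence coefficients. This extends the formula conjectured by Magnus to all such weights.

More generally, let $v_k$ be the Fourier coefficients of the logarithm of a weight on the circle, and let $kv_k$ be almost periodic in the sense of Besicovitch, with integrable local exponents. We obtain confluent hypergeometric asymptotics at every singular point, and a Fisher--Hartwig formula, with its constant, for the Toeplitz determinants. Conversely, for doubling weights the local asymptotics and the asymptotics of the leading coefficient together imply the hypothesis. The proofs rest on rescaling an extremal problem in $H^2$.
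\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}

Let $w$ be a weight on $[-1,1]$, let $P_n$ be its monic orthogonal polynomials and $p_n=k_nP_n$ the orthonormal ones, and write
\[
P_{n+1}(x)=(x-b_n)P_n(x)-a_n^2P_{n-1}(x).
\]
Szeg\H{o}'s theory \cite{Sz} gives the main term of $P_n$ off the interval as soon as $\log w(\cos\theta)$ is integrable. The singular points of $w$ become visible at a finer level: in the terms of order $1/n$, and in the behavior of $P_n$ within distance $1/n$ of such a point.

Magnus \cite{Mag} conjectured the $1/n$ terms of $a_n$ and $b_n$ for a Jacobi weight with one interior singularity. Building on the Riemann--Hilbert analysis of \cite{KMVV,IK}, Foulqui\'e Moreno, Mart\'{\i}nez-Finkelshtein and Sousa \cite{FMS} treated a Jacobi weight with one jump and a positive analytic factor. They computed the $1/n$ terms of $P_n$, $k_n$, $a_n$, $b_n$, and described $P_n$ at the jump by a confluent hypergeometric function. They completed the proof of Magnus' conjecture in \cite{FMS2}. Finitely many algebraic singularities had been handled by Vanlessen \cite{Van}, and finitely many singularities of both kinds were analyzed on the circle by Deift, Its and Krasovsky \cite{DIK}.

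In these works the singular set is finite and the weight is smooth elsewhere. For rough weights, Eichinger, Luki\'c and Woracek \cite{ELW} have characterized when the Christoffel--Darboux kernel has the limit found in \cite{FMS}; that limit does not determine the individual polynomials. Pointwise asymptotics of the polynomials themselves are known under conditions of Dini type, see Badkov \cite{Bad} and Bessonov and Nicolau \cite{BN}, but these conditions exclude a jump at the point considered.

We remove both the finiteness and the smoothness assumption. On the interval our main example is
\begin{equation}\label{w}
w(x)=(1-x)^{\lambda_+}(1+x)^{\lambda_-}\,h(x)\prod_j|x-x_j|^{\lambda_j},\qquad \lambda_\pm,\lambda_j>-1,\quad \sum_j|\lambda_j|<\infty,
\end{equation}
where the $x_j\in(-1,1)$ are distinct and $\log h$ is \emph{any real function of bounded variation}.

The natural setting is the unit circle $\T=\partial\DD$, with normalized Lebesgue measure $m$. We pass to it by
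\begin{equation}\label{map}
W(e^{i\theta})=w(\cos\theta)|\sin\theta|.
\end{equation}
For any weight $W$ on $\T$, let $\Phi_n$ and $\varphi_n=\kappa_n\Phi_n$ be the monic and the orthonormal polynomials of $W\,dm$, and let $\Phi_n^*(z)=z^n\ol{\Phi_n(1/\bar z)}$, $\varphi_n^*=\kappa_n\Phi_n^*$. The Verblunsky coefficients $\alpha_n$ are defined by
\begin{equation}\label{rec}
\Phi_{n+1}=z\Phi_n-\bar\alpha_n\Phi_n^*,\qquad \Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n .
\end{equation}
We refer to \cite{Si} for the standard facts about these objects. If $\log W\in L^1$, the Szeg\H{o} function is
\[
D(z)=e^{v_0/2+V(z)},\qquad V(z)=\sum_{k\ge1}v_kz^k,\qquad v_k=\int z^{-k}\log W\,dm,
\]
and $|D|^2=W$ a.e.\ on $\T$. A factor $(1-z\bar\zeta)^\gamma$ in $D$, with $\zeta\in\T$, produces in $W$ the algebraic singularity $|z-\zeta|^{2\Re\gamma}$ together with a jump by the factor $e^{2\pi\Im\gamma}$. It contributes $-\gamma\zeta^{-k}$ to $kv_k$.

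\begin{definition}
We write $W\in\cA$ if $\log W\in L^1$ and there are at most countably many distinct points $\zeta_j\in\T$ and numbers $\gamma_j\ne0$, with
\begin{equation}\label{data}
\Re\gamma_j>-\tfrac12,\qquad \sigma:=\sum_j|\gamma_j|^2<\infty,
\end{equation}
such that
\begin{equation}\label{ap}
\lim_{J\to\infty}\ \limsup_{N\to\infty}\ \frac1N\sum_{k=1}^N\Big|kv_k+\sum_{j\le J}\gamma_j\zeta_j^{-k}\Big|^2=0 .
\end{equation}
We put $\gamma(\zeta_j)=\gamma_j$, and $\gamma(\zeta)=0$ at all other points. We write $W\in\cM$ if
\begin{equation}\label{nu}
V(z)=\int_\T\log(1-z\bar\zeta)\,d\nu(\zeta)
\end{equation}
for a finite complex measure $\nu$ with $\Re\nu(\{\zeta\})>-1/2$ for all $\zeta$.
\end{definition}

Condition \eqref{ap} says that $kv_k$ is almost periodic in the sense of Besicovitch. Weights in $\cA$ are integrable by Lemma~\ref{class} below. Wiener's lemma on the Fourier coefficients of a measure shows that $\cM\subset\cA$, with $\gamma(\zeta)=\nu(\{\zeta\})$. The class $\cA$ and the data $\zeta_j,\gamma_j$ are preserved under multiplication by $e^g$ whenever $g$ is real and $\sum_{k\ge n}|\hat g(k)|^2=o(1/n)$. This covers all $g$ in the Sobolev space $H^{1/2}$, bounded or not.

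The weight \eqref{w}--\eqref{map} belongs to $\cM$. Its measure $\nu$ has mass $\lambda_\pm+\frac12$ at $\pm1$ and satisfies $\nu(\bar A)=\ol{\nu(A)}$. On the open upper semicircle, parametrized by $x=\cos\theta\in(-1,1)$, it equals
\[
\nu_0=\frac12\sum_j\lambda_j\delta_{x_j}-\frac{i}{2\pi}\,d\log h .
\]

\subsection{Asymptotics away from the support}

\begin{thm}\label{outer}
Let $W\in\cA$. As $n\to\infty$,
\begin{equation}\label{kappa}
\kappa_n^2D(0)^2=1-\frac\sigma n+o\Big(\frac1n\Big),
\end{equation}
and, locally uniformly in $\DD$,
\[
\Phi_n^*(z)=\frac{D(0)}{D(z)}\bigg[1-\frac1n\sum_j|\gamma_j|^2\frac{z}{\zeta_j-z}+o\Big(\frac1n\Big)\bigg].
\]
\end{thm}

The oscillating terms are expressed through the unimodular function
\[
\Theta_n(\zeta)=\zeta^{-n}\exp\Big(-2i\arg\big[\Gamma(1+\gamma(\zeta))\,D(e^{-1/n}\zeta)\big]\Big),\qquad\zeta\in\T .
\]

\begin{thm}\label{verb}
If $W\in\cM$, then
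\begin{equation}\label{magnus}
\alpha_{n-1}=-\frac1n\int_\T\Theta_n\,d\nu+o\Big(\frac1n\Big).
\end{equation}
For every $W\in\cA$ the same law holds in mean square:
\begin{equation}\label{ms}
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\Big|n\alpha_{n-1}+\sum_{j\le J}\gamma_j\Theta_n(\zeta_j)\Big|^2=\sum_{j>J}|\gamma_j|^2 .
\end{equation}
\end{thm}

\begin{thm}\label{interval}
Let $w$ be given by \eqref{w}, and put $\zeta(x)=e^{i\arccos x}$. Then
\begin{align*}
a_n&=\frac12-\frac1{2n}\Im\int_{-1}^1\sqrt{1-x^2}\;\zeta(x)\,\Theta_{2n}(\zeta(x))\,d\nu_0(x)+o\Big(\frac1n\Big),\\
b_n&=-\frac1n\Im\int_{-1}^1\sqrt{1-x^2}\;\Theta_{2n}(\zeta(x))\,d\nu_0(x)+o\Big(\frac1n\Big),\\
k_n&=\frac{2^n}{\sqrt{2\pi}\,D(0)}\bigg[1+\frac1{4n}\Big(\int_\T\Theta_{2n}\,d\nu-\sigma\Big)+o\Big(\frac1n\Big)\bigg].
\end{align*}
Moreover, for $x=(z+1/z)/2$, locally uniformly in $z\in\DD$,
\[
(2z)^nP_n(x)=\frac{D(0)}{D(z)}\bigg[1+\frac1{2n}\bigg(\int_\T\frac{z\zeta\,\Theta_{2n}(\zeta)}{1-z\zeta}\,d\nu(\zeta)-\sum_j\frac{|\gamma_j|^2z}{\zeta_j-z}\bigg)+o\Big(\frac1n\Big)\bigg].
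\]
\end{thm}

\begin{remark}
In particular, $a_n-\frac12$ and $b_n$ are $O(1/n)$ for all weights \eqref{w}. For the weight of \cite{FMS}, which jumps by the factor $c^2$ at the origin, $\nu_0$ is the atom $-i\pi^{-1}(\log c)\,\delta_0$ plus a smooth part whose contribution is $o(1/n)$, and we recover the $1/n$ terms found there. For analytic $h$ the remainder in \cite{FMS} is $O(n^{-2})$; in our generality we prove only $o(1/n)$.

No formula like \eqref{magnus} can hold throughout $\cA$. Indeed, every sequence in $\DD$ with $\sum n|\alpha_n|^2<\infty$ comes from a weight with $\log W\in H^{1/2}$ \cite[Chapter 6]{Si}, and $n\alpha_n$ may then be unbounded.
\end{remark}

The errors in \eqref{kappa} need not be summable. Nevertheless, we can evaluate the Toeplitz determinant $T_n=\det(\widehat W(j-k))_{j,k=0}^{n-1}=\prod_{k<n}\kappa_k^{-2}$ up to a factor $1+o(1)$. Let $G$ be the Barnes function and $c_E$ Euler's constant.

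\begin{thm}\label{det}
For every $W\in\cA$,
\begin{equation}\label{FH}
\lim_{n\to\infty}T_n\exp\Big(-nv_0-\sum_{k=1}^nk|v_k|^2\Big)=\prod_j e^{-c_E|\gamma_j|^2}\,\frac{|G(1+\gamma_j)|^2}{G(1+2\Re\gamma_j)},
\end{equation}
and the product converges absolutely.
\end{thm}

\begin{remark}
When $\log W\in H^{1/2}$, this is the strong Szeg\H{o} theorem in Ibragimov's sharp form. For finitely many singularities on a smooth background it is the Fisher--Hartwig formula for positive symbols, due to Widom \cite{Wi} and Basor \cite{Ba}. The smoothness of the background was studied, among others, in \cite{Bo} and in \cite{DIK2}; for positive symbols the latter requires $\sum k^s|u_k|<\infty$ for some $s>1$, where
\[
v_k=u_k-\frac1k\sum_{j\le J}\gamma_j\zeta_j^{-k}.
\]
Suppose only that $\sum k|u_k|^2<\infty$. Expanding the square in \eqref{FH}, we see that $T_ne^{-nv_0}n^{-\sigma}$ has a finite positive limit \emph{if and only if} the series $\sum_k\Re\big(u_k\sum_j\bar\gamma_j\zeta_j^k\big)$ converges.

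Fahs \cite{Fa} determined $\log T_n$ up to $O(1)$, uniformly in the positions of a fixed number of singularities. Bradinoff and Duits \cite{BD} obtained estimates for symbols with slow Fourier decay that are also uniform in the positions and apply beyond the Fisher--Hartwig class. The point of Theorem~\ref{det} is the exact limit on all of $\cA$.

The condition $\sum_{k\ge n}|v_k|^2=O(1/n)$ alone does not suffice. For $V=\sum_l2^{-l/2}z^{2^l}$ the sum in \eqref{FH} jumps by $1$ infinitely often, while $T_{n+1}/T_n\to e^{v_0}$.
\end{remark}

\subsection{Local asymptotics}

For $\Re\gamma>-1/2$ define the entire function
\[
F_\gamma(s)=\frac{\Gamma(1+\bar\gamma)}{\Gamma(1+\gamma+\bar\gamma)}\;{}_1F_1(\gamma;1+\gamma+\bar\gamma;-s).
\]
Note that $F_0\equiv1$.

\begin{thm}\label{local}
Let $W\in\cA$. For every $\zeta\in\T$, locally uniformly in $s\in\C$,
\begin{equation}\label{loc}
\lim_{n\to\infty}D(\zeta e^{-1/n})\,\varphi_n^*(\zeta e^{-s/n})=F_{\gamma(\zeta)}(s).
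\end{equation}
If $z_n\in\ol\DD$ and $n|z_n-\zeta_j|\to\infty$ for each $j$, then $D(e^{-1/n}z_n)\,\varphi_n^*(z_n)\to1$.

If $W$ has the form \eqref{map}, then for $\theta\in[0,\pi]$ and $\gamma=\gamma(e^{i\theta})$, locally uniformly in $t\in\R$,
\begin{equation}\label{locint}
p_n\Big(\cos\Big(\theta+\frac tn\Big)\Big)=\sqrt{\frac2\pi}\,\Re\bigg[e^{-i(n\theta+t)}\,\frac{F_\gamma(-2it)+o(1)}{D(e^{i\theta-1/(2n)})}\bigg].
\end{equation}
\end{thm}

Every sequence in $\ol\DD$ has a subsequence covered by one of the first two assertions, so the theorem describes $\varphi_n^*$ on the whole closed disk. For example, let $\log W$ have bounded variation, and let $W_\pm$ be the one-sided limits of $W$ at $\zeta$. Taking $s=0$ gives an analogue of the Dirichlet--Jordan theorem: at every $\zeta\in\T$,
\[
\lim_{n\to\infty}|\varphi_n(\zeta)|^2=\frac{\log W_+-\log W_-}{W_+-W_-},
\]
where the right side means $1/W_+$ if $W_+=W_-$.

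The class $\cA$ is the exact class for these asymptotics in the following sense. Recall that $W$ is \emph{doubling} if $\int_{2I}W\,dm\le C\int_IW\,dm$ for all arcs $I$, where $2I$ is the concentric arc of twice the length.

\begin{thm}\label{converse}
Let $W,\log W\in L^1$, and let distinct points $\zeta_j\in\T$ and numbers $\gamma_j\neq0$ satisfying \eqref{data} be given. The following are equivalent:
\begin{enumerate}
\item[(i)] condition \eqref{ap} holds;
\item[(ii)] $W$ is doubling, \eqref{kappa} holds, and \eqref{loc} holds at each $\zeta_j$ with the limit $F_{\gamma_j}$.
\end{enumerate}
\end{thm}

For the asymptotics at one point, the hypothesis is needed only near that point.

\begin{proposition}\label{localization}
Let $\mu_1,\mu_2$ be measures of the Szeg\H{o} class on $\T$, possibly with singular parts, that coincide on an open arc $I$. Then $D(\cdot;\mu_2)/D(\cdot;\mu_1)$ continues analytically across $I$, without zeros, and
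\[
\frac{\varphi_n^*(z;\mu_1)}{\varphi_n^*(z;\mu_2)}\to\frac{D(z;\mu_2)}{D(z;\mu_1)}
\]
uniformly on compact subsets of $\DD\cup I$. Hence \eqref{loc}, for $\Re s\ge0$, and \eqref{locint} hold for every Szeg\H{o} measure that agrees near the point in question with a weight from $\cA$.
\end{proposition}

A localization principle in the form of an inequality is due to Aptekarev, Denisov and Tulyakov \cite{ADT}.

In Section~\ref{s2} we view $\kappa_n\varphi_n^*D$ as an orthogonal projection in $H^2$ and estimate the error with a trial polynomial, a classical device \cite{Ge}. The squared error is $O(1/n)$, which is exactly the size that survives rescaling by $n$. The rescaled problem has a unique solution, so each singular point makes a contribution that depends only on its exponent. Passing to limits of exponential type by compactness is an idea from the study of kernels \cite{Lu,ELW}, and reduction to a single singularity is a familiar theme in Fisher--Hartwig theory. The theorems are proved in Section~\ref{s3}. The contributions are identified with the help of one explicit example, recalled in Section~\ref{s4}.

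\section{The scaling analysis}\label{s2}

Multiplying $W$ by a constant, we assume from now on that $D(0)=1$. Norms $\|\cdot\|_q$ refer to $L^q(\T,m)$. For the letters $D$, $V$, $U$, and only for these, a real subscript $n>0$ denotes dilation: $U_n(z)=U(e^{-1/n}z)$. The \emph{model weight} with exponent $\gamma$, $\Re\gamma>-1/2$, is the one with $D(z)=(1-z)^\gamma$.

\subsection{The Szeg\H{o} function}

For $U(z)=\sum_{k\ge1}u_kz^k$ put
\[
\|U\|_*^2=\sup_{n\ge1}\ n\sum_{k\ge n}|u_k|^2 .
\]

\begin{lemma}\label{linear}
For $n\ge1$ and $q\ge2$, with an absolute constant $C$,
\[
|U'(z)|\le\frac{C\|U\|_*}{1-|z|},\qquad \|U_n'\|_2\le Cn^{1/2}\|U\|_*,\qquad \|U-U_n\|_q\le Cq\,n^{-1/q}\|U\|_* .
\]
\end{lemma}

\begin{proof}
Let $\|U\|_*=1$. On the block $2^l\le k<2^{l+1}$ we have $\sum|u_k|^2\le2^{-l}$ and $\sum|u_k|\le1$. Summation over $l$ gives the first two bounds. By interpolation between $L^2$ and $L^\infty$, the $l$th block of $U-U_n$ has $L^q$ norm at most $2^{-l/q}\min(1,2^{l+1}/n)$. Summing again gives the third.
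\end{proof}

Integrating the first bound, we get for $z\in\T$, $t\in\R$, $n\geq 1$ and $k>0$
\begin{equation}\label{bloch}
|U_n(z)-U_n(ze^{it})|\le C\|U\|_*\log(2+n|t|),\qquad |U_n(z)-U_k(z)|\le C\|U\|_*\Big|\log\frac nk\Big| .
\end{equation}

If $W\in\cA$, then for each $J$ we can write
\begin{equation}\label{split}
V=\Lambda^J+\Pi^J+U^J,\qquad \Lambda^J(z)=\sum_{j\le J}\gamma_j\log(1-z\bar\zeta_j),\qquad \lim_{J\to\infty}\|U^J\|_*=0,
\end{equation}
with $\Pi^J$ a polynomial. Indeed, dyadic summation shows that
\[
\limsup_n\ n\sum_{k\ge n}|u_k|^2\le4\limsup_N\frac1N\sum_{k\le N}k^2|u_k|^2,
\]
so it suffices to take for $\Pi^J$ a long enough Taylor polynomial of $V-\Lambda^J$.

For $p>2$, let $\cW(M,p)$ be the class of weights with
\[
\|V\|_*\le M,\qquad n\,\|D/D_n-1\|_p^p\le M\quad\text{for all real }n\ge1 .
\]
These weights are integrable (take $n=1$). Dilation does not increase $H^p$ norms, so the class is invariant under $D(z)\mapsto D(rz)$, $0<r\le1$.

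\begin{lemma}\label{class}
Every $W\in\cA$ lies in some $\cW(M,p)$. Model weights whose exponents stay in a compact subset of $\{\Re\gamma>-1/2\}$ lie in a common class.
\end{lemma}

\begin{proof}
By \eqref{split}, $\|V\|_*<\infty$. By \eqref{data} there is $p_1>2$ with $p_1\Re\gamma_j>-1$ for all $j$. Fix $p\in(2,p_1)$ and define $p_2$ by $1/p=1/p_1+1/p_2$. Write $V-V_n=Y_1+Y_2$, where $Y_2=U^J-U^J_n$. We claim that, for a suitable $J$,
\begin{equation}\label{Y}
n\|e^{Y_i}-1\|_t^t\le C\qquad(2\le t\le p_i,\quad i=1,2).
\end{equation}
The first assertion then follows from H\"older's inequality and the identity
\[
e^{Y_1+Y_2}-1=(e^{Y_1}-1)+(e^{Y_2}-1)+(e^{Y_1}-1)(e^{Y_2}-1).
\]

For $i=2$ use $|e^x-1|^t\le C|x|^2e^{(p_2+1)|x|}$ and Lemma~\ref{linear}:
\[
n\|e^{Y_2}-1\|_t^t\le C\sum_{l\ge0}\frac{(p_2+1)^l}{l!}\big(C(l+2)\|U^J\|_*\big)^{l+2}.
\]
We fix $J$ so large that this series converges.

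For $i=1$, the contribution of $\Pi^J$ to $Y_1$ is $O(1/n)$. On $\T$, with $y=n|1-z|$, the function $\log\frac{1-z}{1-e^{-1/n}z}$ is $O(1/y)$ for $y\ge1$ and equals $\log y+O(1)$ for $y\le1$. Since there are finitely many points $\zeta_j$, $j\le J$, and $t\Re\gamma_j>-1$, integration gives \eqref{Y}. The same estimate proves the assertion on model weights.
\end{proof}

\subsection{The extremal problem and a priori bounds}

Let $W,\log W\in L^1$. The functions $\varphi_kD$ are orthonormal in $H^2$, and $\langle1,\varphi_kD\rangle=\ol{\varphi_k(0)}$. Put
\[
Q_n=\kappa_n\varphi_n^*=\sum_{k=0}^n\ol{\varphi_k(0)}\,\varphi_k,\qquad E_n=1-Q_nD,\qquad \eps_n=\|E_n\|_2^2 .
\]
Then
\begin{equation}\label{proj}
E_n\perp QD\quad(\deg Q\le n),\qquad \eps_n=1-\kappa_n^2=\min_{\deg Q\le n}\|1-QD\|_2^2,
\end{equation}
and, as for every function in $H^2$,
\begin{equation}\label{point}
|E_n(z)|^2\le\frac{\eps_n}{1-|z|^2},\qquad z\in\DD .
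\end{equation}

Now let $W\in\cW(M,p)$ and define $q$ by $1/p+1/q=1/2$. In this subsection $C$ and $A$ depend only on $M$ and $p$. By \eqref{bloch},
\begin{equation}\label{temp}
|D_n(z)/D_n(ze^{it})|\le C(1+n|t|)^A,\qquad z\in\T .
\end{equation}
For $\chi\in C_c^\infty(\R)$ let $K_n^\chi(t)=\sum_k\chi(k/n)e^{ikt}$. By Poisson summation, for every $B$,
\begin{equation}\label{ker}
|K_n^\chi(t)|\le C_{\chi,B}\,n(1+n|t|)^{-B}\quad(|t|\le\pi),\qquad \frac1nK_n^\chi\Big(\frac un\Big)\to\int\chi(x)e^{ixu}\,dx .
\end{equation}
Fix once and for all $\chi_0\in C_c^\infty(-\frac12,\frac12)$ with $\chi_0(0)=1$, and set
\begin{equation}\label{trial}
\wt Q_n(z)=\frac1{2\pi}\int_{-\pi}^\pi\frac{K_n^{\chi_0}(t)}{D_n(ze^{-it})}\,dt,\qquad \wt E_n=1-\wt Q_nD .
\end{equation}
Thus $\wt Q_n$ is a polynomial of degree at most $n/2$, and $\wt Q_n(0)=1$. For measurable $\Omega\subset\T$ introduce the seminorm
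\begin{align*}
\cN_{n,\Omega}(U)={}&n^{1/2}\|U-U_n\|_{L^2(\Omega)}+n^{1/q}\|U-U_n\|_{L^q(\Omega)}\\
&+n^{1/2}\bigg\|\int_{-\pi}^\pi\frac{n\,|U_n(z)-U_n(ze^{-it})|}{(1+n|t|)^4}\,dt\bigg\|_{L^2(\Omega)}.
\end{align*}
Lemma~\ref{linear} and Minkowski's inequality give $\cN_{n,\Omega}(U)\le C\|U\|_*$.

\begin{lemma}\label{apriori}
Let $W\in\cW(M,p)$ and $n\ge1$. Then
\begin{equation}\label{energy}
n^{1/2}\|\wt E_n\|_{L^2(\Omega)}\le C\,\cN_{n,\Omega}(V),\qquad \eps_n\le\|\wt E_n\|_2^2\le\frac{C\|V\|_*^2}{n}.
\end{equation}
For $\zeta\in\T$ and $s$ in a compact set $K\subset\C$,
\begin{equation}\label{sup}
|\wt Q_n(\zeta)D_n(\zeta)|\le C,\qquad |Q_n(\zeta e^{-s/n})D_n(\zeta)|\le C_K .
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{sup} follows from \eqref{temp} and \eqref{ker}. Write
\[
\wt E_n=(1-\wt Q_nD_n)+\wt Q_nD_n\,(1-D/D_n).
\]
We use $|e^x-1|\le|x|\max(1,|e^x|)$. Together with \eqref{temp} and \eqref{ker}, it bounds $|1-\wt Q_nD_n|$ by a constant times the integral in the definition of $\cN_{n,\Omega}(V)$. It also gives $|D/D_n-1|\le|V-V_n|\,(1+|D/D_n-1|)$, whence by H\"older's inequality
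\[
\|D/D_n-1\|_{L^2(\Omega)}\le\|V-V_n\|_{L^2(\Omega)}+Cn^{-1/p}\|V-V_n\|_{L^q(\Omega)} .
\]
This and \eqref{proj} prove \eqref{energy}.

By \eqref{point} and \eqref{energy}, $|Q_n(e^{-1/n}z)|\le C/|D_n(z)|$ on $\T$. Take $\chi(x)=\chi_1(x)e^{(1-s)x}$, where $\chi_1\in C_c^\infty(\R)$ equals $1$ on $[0,1]$. Then
\[
Q_n(\zeta e^{-s/n})=\frac1{2\pi}\int_{-\pi}^\pi K_n^\chi(t)\,Q_n(e^{-1/n}\zeta e^{-it})\,dt,
\]
and \eqref{temp}, \eqref{ker} give the second bound in \eqref{sup}.
\end{proof}

\subsection{The local limit}

Let $n$ run through any sequence of integers tending to infinity. We allow the weight to vary along the sequence, within one class $\cW(M,p)$; its functions are denoted by $V^{(n)}$, $D^{(n)}$, and $Q_n$, $E_n$, $\wt E_n$ refer to it. Let $\xi_n\in\T$, $\Re\gamma>-1/2$ and $\tau\ge0$. We say that the sequence is of \emph{type} $(\gamma,\tau)$ if
\[
V^{(n)}(\xi_ne^{-s/n})-V^{(n)}(\xi_ne^{-1/n})\to\gamma\log\frac{s+\tau}{1+\tau}
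\]
locally uniformly for $\Re s>0$, and in $L^2_{\rm loc}$ on the line $\Re s=0$. Positive $\tau$ is needed only for Theorem~\ref{det}.

\begin{lemma}\label{type}
Let $W\in\cA$, $0\le\tau_n\to\tau$, and
\begin{equation}\label{dil}
V^{(n)}(z)=V(e^{-\tau_n/n}z).
\end{equation}
If $\xi_n=\zeta$ is fixed, the sequence is of type $(\gamma(\zeta),\tau)$. If $n|\xi_n-\zeta_j|\to\infty$ for each $j$, it is of type $(0,\tau)$.
\end{lemma}

\begin{proof}
Use \eqref{split}. For $\Lambda^J+\Pi^J$, with $J$ large, the convergence is immediate from the explicit form. By Lemma~\ref{linear} and \eqref{bloch}, the contribution of $U^J$ is $O(\|U^J\|_*)$ on a given compact set, in either mode of convergence, uniformly in large $n$. Let $J\to\infty$.
\end{proof}

\begin{proposition}\label{limit}
For a sequence of type $(\gamma,\tau)$ the limits
\[
F(s)=\lim D^{(n)}(\xi_ne^{-1/n})\,Q_n(\xi_ne^{-s/n}),
\]
\[
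\cE_{\gamma,\tau}(y)=\lim E_n(\xi_ne^{-iy/n}),\qquad \wt\cE_{\gamma,\tau}(y)=\lim\wt E_n(\xi_ne^{-iy/n})
\]
exist, the first locally uniformly in $\C$ and the others in $L^2_{\rm loc}(\R)$. They depend only on $(\gamma,\tau)$, and $F=F_\gamma$ if $\tau=0$. The last two belong to $L^2(\R)$, and
\begin{equation}\label{eps}
\eps(\gamma,\tau):=\frac1{2\pi}\int_\R|\cE_{\gamma,\tau}|^2dy=\frac1{2\pi}\int_\R\cE_{\gamma,\tau}\,\ol{\wt\cE_{\gamma,\tau}}\,dy .
\end{equation}
\end{proposition}

\begin{proof}
We drop the superscript $(n)$. Put
\[
d_n(y)=\frac{D(\xi_ne^{-iy/n})}{D_n(\xi_n)},\qquad d(y)=\Big(\frac{iy+\tau}{1+\tau}\Big)^\gamma .
\]
By \eqref{temp} and the definition of $\cW(M,p)$,
\begin{equation}\label{dn}
\int_l^{l+1}|d_n|^p\,dy\le C(1+|l|)^{Ap},\qquad l\in\mathbb Z.
\end{equation}
Since $p>2$ and $d_n\to d$ locally in measure, $d_n\to d$ in $L^2_{\rm loc}$.

\emph{Compactness.} Substitute $t=u/n$ in \eqref{trial}. By \eqref{temp}, \eqref{ker} and dominated convergence, $D_n(\xi_n)\wt Q_n(\xi_ne^{-iy/n})$ converges pointwise and locally boundedly to a function $\wt F(iy)$ determined by $(\gamma,\tau)$. This gives the limit $\wt\cE=1-\wt F(iy)d(y)$.

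By \eqref{sup}, the functions $D_n(\xi_n)Q_n(\xi_ne^{-s/n})$ form a normal family. Let $F$ be a subsequential limit. Along that subsequence $E_n(\xi_ne^{-iy/n})\to\cE=1-F(iy)d(y)$ in $L^2_{\rm loc}$. By \eqref{energy}, $\cE,\wt\cE\in L^2(\R)$.

Let $\mathcal B$ be the space of polynomially bounded functions of $y$ that are Fourier transforms of distributions supported in $[0,1]$. Both $F(iy)$ and $\wt F(iy)$ are in $\mathcal B$. Indeed, they are limits of linear combinations of $e^{-ixy}$, $0\le x\le1$, which by \eqref{sup} and \eqref{temp} are bounded by $C(1+|y|)^A$.

\emph{Orthogonality.} Let $\mathcal B_0$ consist of the functions $\hat\chi(y)=\int\chi(x)e^{-ixy}dx$ with $\chi\in C_c^\infty(0,1)$. By \eqref{proj},
\[
\int_{-\pi n}^{\pi n}E_n(\xi_ne^{-iy/n})\;\ol{d_n(y)\,n^{-1}K_n^\chi(-y/n)}\,dy=0 .
\]
Extend both factors by zero. The first converges weakly in $L^2(\R)$ to $\cE$. By \eqref{ker} and \eqref{dn}, the function under the bar converges in norm to $d\hat\chi$. Hence $\cE\perp d\,\mathcal B_0$.

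\emph{Density.} Every $H\in\mathcal B\cap L^2(|d|^2dy)$ lies in the closure of $\mathcal B_0$ in $L^2(|d|^2dy)$. To see this, put $H_r(y)=e^{-i(1-r)y/2}H(ry)$ for $\frac12\le r<1$. As $|d(ry)|\asymp|d(y)|$, these dilations are uniformly bounded on $L^2(|d|^2dy)$, and so $H_r\to H$ as $r\to1$. The distribution corresponding to $H_r$ has compact support in $(0,1)$. If $\eta$ is a mollifier, then $H_r(y)\hat\eta(\delta y)$ belongs to $\mathcal B_0$ for small $\delta$, and it tends to $H_r$ as $\delta\to0$ by dominated convergence.

\emph{Uniqueness.} It follows that $\cE\perp dH$ whenever $H\in\mathcal B$ and $dH\in L^2$. In particular $\cE\perp\cE-\wt\cE$, which is \eqref{eps}. Let $\cE'$ arise from another subsequential limit, of this or of any other sequence of type $(\gamma,\tau)$. Then $\cE-\cE'$ is orthogonal to both $\cE$ and $\cE'$, so $\cE=\cE'$. Therefore $F$ is unique and the whole sequence converges.

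The model weight with $\xi_n=1$ is of type $(\gamma,0)$, so $F=F_\gamma$ for $\tau=0$ by Proposition~\ref{model}.
\end{proof}

\subsection{Summation over the singular points}

Given the points $\zeta_j$, let
\[
\Omega=\Omega(n,J,R)=\{z\in\T:\ |\arg(z/\zeta_j)|>R/n\ \text{ for all }j\le J\},
\]
and abbreviate $\Lim=\limsup_{J\to\infty}\limsup_{R\to\infty}\limsup_{n\to\infty}$.

\begin{lemma}\label{conc}
Let $W\in\cA$, let $\wt E_n$ correspond to \eqref{dil}, and let $|h_n|\le\pi/n$. Then
\[
\Lim\,n\|\wt E_n\|_{L^2(\Omega)}^2=0,\qquad \Lim\,n\|V(ze^{ih_n})-V(z)\|_{L^2(\Omega)}^2=0 .
\]
\end{lemma}

\begin{proof}
Consider the seminorm $\cN_{n,\Omega}(U)+n^{1/2}\|U(ze^{ih_n})-U(z)\|_{L^2(\Omega)}$. By Lemma~\ref{linear} it is at most $C\|U\|_*$. In view of \eqref{energy}, it suffices to estimate it on the dilates of the three terms in \eqref{split}.

The term $U^J$ contributes at most $C\|U^J\|_*$, and $\Pi^J$ contributes $O_J(n^{-1/2})$. Let $U(z)=\log(1-rz\bar\zeta_j)$ with $j\le J$ and $r\le1$, and let $z=\zeta_je^{-iy/n}$, $2\pi\le|y|\le\pi n$. Then
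\[
|U(z)-U_n(z)|+|U(ze^{ih_n})-U(z)|\le\frac C{|y|},\qquad |U_n(z)-U_n(ze^{-it})|\le\frac{C(1+n|t|)^2}{|y|}.
\]
Thus $\Lambda^J$ contributes $O_J(R^{-1/2})$.
\end{proof}

\begin{proposition}\label{sum}
Let $W\in\cA$, and consider the weights \eqref{dil} with $\tau_n\to\tau$. For every $g\in C(\T)$,
\begin{equation}\label{weak}
n\int gE_n\ol{\wt E_n}\,dm\to\sum_jg(\zeta_j)\,\eps(\gamma_j,\tau).
\end{equation}
In particular $n\eps_n\to\sum_j\eps(\gamma_j,\tau)$. Moreover, $\eps(\gamma,0)=|\gamma|^2$.
\end{proposition}

\begin{proof}
For fixed $J,R$ and large $n$, the arcs forming $\T\setminus\Omega$ are disjoint. By Lemma~\ref{type} and Proposition~\ref{limit}, the contribution of the $j$th arc tends to
\[
\frac{g(\zeta_j)}{2\pi}\int_{-R}^R\cE_{\gamma_j,\tau}\,\ol{\wt\cE_{\gamma_j,\tau}}\,dy .
\]
By the Cauchy--Schwarz inequality, \eqref{energy} and Lemma~\ref{conc}, the modulus of the contribution of $\Omega$ has $\Lim$ equal to zero. The same local convergence gives $\sum_j\eps(\gamma_j,\tau)\le\liminf n\eps_n<\infty$. Letting $R\to\infty$ and then $J\to\infty$, we get \eqref{weak} from \eqref{eps}.

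For $g=1$ the left side of \eqref{weak} is $n\eps_n$, by \eqref{proj}. Applying this to the model weight with $\tau_n=0$, we find $\eps(\gamma,0)=|\gamma|^2$ from Proposition~\ref{model}.
\end{proof}

\section{Asymptotic analysis. Proofs of the theorems}\label{s3}

\subsection{Asymptotics in the closed disk. Proof of Theorems \ref{outer} and \ref{local}}

Formula \eqref{kappa} is contained in Proposition~\ref{sum}. For $|z|\le r<1$, Cauchy's formula gives
\[
E_n(z)=\int\frac{E_n(\xi)\ol{\wt E_n(\xi)}}{1-z\bar\xi}\,dm(\xi)+\sum_{l\ge0}z^l\big\langle E_n,\xi^l\wt Q_nD\big\rangle .
\]
The terms with $l\le n/2$ vanish by \eqref{proj}, so the sum is $O(r^{n/2})$. Hence $nE_n$ is locally bounded in $\DD$, and by \eqref{weak} it converges locally uniformly to $\sum_j|\gamma_j|^2/(1-z\bar\zeta_j)$. Since $\Phi_n^*D=(1-E_n)/(1-\eps_n)$, Theorem~\ref{outer} follows.

As $\kappa_n\to1$, formula \eqref{loc} follows from Lemma~\ref{type} and Proposition~\ref{limit}. For the second assertion of Theorem~\ref{local} we may assume, passing to a subsequence, that $n(1-|z_n|)$ is bounded or tends to infinity. In the first case apply the same two results with $\xi_n=z_n/|z_n|$; the type is $(0,0)$. In the second case $E_n(z_n)\to0$ by \eqref{point}, and $V(z_n)-V_n(z_n)\to0$ by Lemma~\ref{linear}. Formula \eqref{locint} is derived in Section~\ref{s33}.

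\subsection{The Verblunsky coefficients. Proof of Theorem \ref{verb}}

Put $S=\bar D/D$ on $\T$. The connection between $\alpha_n$ and the Fourier coefficients of $S$ is well known, see for example \cite{BIK}. We need it in the form
\begin{equation}\label{id}
\alpha_n=-\widehat S(n+1)+\int z^{-n-1}S\,E_n\wt E_n\,dm .
\end{equation}
To prove this, note that by \eqref{proj} the Fourier coefficients of $E_n\bar D=\bar D-Q_nW$ with indices $0,\dots,n$ vanish. The one with index $n+1$ is $-\alpha_n$, as one sees by integrating the second relation in \eqref{rec} against $z^{-n-1}W$. Hence
\[
\int z^{-n-1}SE_n(1-\wt E_n)\,dm=\int z^{-n-1}\wt Q_nE_n\bar D\,dm=-\alpha_n .
\]
Also, $SE_n=S-Q_n\bar D$ has the same $(n+1)$st coefficient as $S$. This gives \eqref{id}.

Let $W\in\cM$. Set $\delta_\pm u(z)=u(ze^{\pm i\pi/(n+1)})-u(z)$ and $\delta=\delta_++\delta_-$. The operator $\delta$ multiplies the $(n+1)$st Fourier coefficient by $-4$. We have $S=e^X$ with $X=\bar V-V$ purely imaginary, so
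\[
\delta S=S\,(\delta X+\rho_n),\qquad \rho_n=\sum_\pm\big(e^{\delta_\pm X}-1-\delta_\pm X\big),\qquad|\rho_n|\le2\sum_\pm|\delta_\pm V|^2 .
\]
Thus \eqref{id} becomes $n\alpha_n=I_n+I_n'$, where
\[
I_n=n\int z^{-n-1}S\Big(E_n\wt E_n+\frac{\rho_n}4\Big)dm,\qquad I_n'=\frac n4\int z^{-n-1}S\,\delta X\,dm .
\]
Put $\omega_n(\zeta)=\zeta^{-n-1}\ol{D_n(\zeta)}/D_n(\zeta)$. For fixed $\zeta$, with $\gamma=\gamma(\zeta)$ and $z=\zeta e^{-iy/n}$, Lemma~\ref{type} gives
\begin{equation}\label{phase}
\frac{z^{-n-1}S(z)}{\omega_n(\zeta)}\to e^{iy}\,\frac{\ol{(iy)^\gamma}}{(iy)^\gamma}\qquad\text{locally in measure.}
\end{equation}
Both sides are unimodular.

\emph{The term $I_n$.} In the variable $y$, the functions $\delta_\pm V$, $E_n$ and $\wt E_n$ converge in $L^2_{\rm loc}$ to elements of $L^2(\R)$ that depend only on $\gamma$. So $E_n\wt E_n+\rho_n/4$ converges in $L^1_{\rm loc}$ to an integrable function that depends only on $\gamma$. By Lemma~\ref{conc} the set $\Omega$ is negligible, as in the proof of Proposition~\ref{sum}. Hence there is a function $c_1$, independent of $W$, with
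\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Big|I_n-\sum_{j\le J}c_1(\gamma_j)\,\omega_n(\zeta_j)\Big|=0 .
\]

\emph{The term $I_n'$.} By \eqref{nu}, $\delta V(z)=\int g_n(z\bar\zeta)\,d\nu(\zeta)$ a.e., where $g_n=\delta\log(1-z)$. The functions $g_n(e^{-iy/n})\mathbf 1_{|y|<\pi n}$ converge in $L^1(\R)$, since they converge locally and are $O(y^{-2})$ for $|y|\ge2\pi$. By Fubini's theorem and \eqref{phase},
\[
I_n'=\int\omega_nA_n\,d\bar\nu-\int\omega_nB_n\,d\nu,
\]
where $A_n$, $B_n$ are uniformly bounded and converge at every $\zeta$ to numbers $A(\gamma(\zeta))$, $B(\gamma(\zeta))$ that depend only on $\gamma(\zeta)$. The values at $\gamma=0$ can be computed with $S\equiv1$:
\[
A(0)=\lim\frac n4\int z^{-n-1}\bar g_n\,dm=0,\qquad B(0)=\lim\frac n4\int z^{-n-1}g_n\,dm=1 .
\]

Let $\nu_c$ be the continuous part of $\nu$. Dominated convergence now shows that, for a function $c$ independent of $W$,
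\[
\lim_{J\to\infty}\limsup_{n\to\infty}\Big|n\alpha_n+\int\omega_n\,d\nu_c-\sum_{j\le J}c(\gamma_j)\,\omega_n(\zeta_j)\Big|=0 .
\]
The model weight gives $c(\gamma)=-\gamma\,\Gamma(1+\bar\gamma)/\Gamma(1+\gamma)$, by Proposition~\ref{model}. By \eqref{bloch},
\begin{equation}\label{shift}
\Theta_{n+1}(\zeta)=\bar\zeta\,\Theta_n(\zeta)+O(1/n)\qquad\text{uniformly on }\T .
\end{equation}
Since $\sum|\gamma_j|<\infty$, we obtain \eqref{magnus}.

\emph{The mean square formula.} Let $W\in\cA$, and write $\mathsf M[x_n]=\lim N^{-1}\sum_{n\le N}x_n$. We have $\kappa_n^2|\alpha_{n-1}|^2=\eps_{n-1}-\eps_n$, so \eqref{kappa} and summation by parts give $\mathsf M[n^2|\alpha_{n-1}|^2]=\sigma$. Relation \eqref{shift} remains valid, and it shows that the sequences $\Theta_n(\zeta_j)$ are orthonormal with respect to $\mathsf M$. Thus \eqref{ms} will follow from
\begin{equation}\label{corr}
\mathsf M\big[n\alpha_{n-1}\ol{\Theta_n(\zeta)}\big]=-\gamma(\zeta).
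\end{equation}
By \eqref{rec} and \eqref{loc},
\[
\frac{\Phi_n^*(\zeta)}{\Phi_{n-1}^*(\zeta)}=1-\alpha_{n-1}\beta_n,\qquad \beta_n=\zeta^n\,\frac{\ol{\Phi_{n-1}^*(\zeta)}}{\Phi_{n-1}^*(\zeta)}=\ol{\Theta_n(\zeta)}+o(1).
\]
Let $x_n=V_n(\zeta)+\sum_{k\le n}\log(1-\alpha_{k-1}\beta_k)$. By \eqref{loc}, $e^{x_n}$ has a nonzero limit. As $x_n-x_{n-1}\to0$, the sequence $x_n$ itself converges, and Kronecker's lemma gives $\mathsf M[n(x_n-x_{n-1})]=0$. Differentiating the limit in Lemma~\ref{type} near $s=1$, we get $n(V_n(\zeta)-V_{n-1}(\zeta))\to-\gamma(\zeta)$. Since $\mathsf M[n|\alpha_{n-1}|^2]=0$ and the averages of $n|\alpha_{n-1}|$ are bounded, \eqref{corr} follows.

\subsection{The interval. Proof of Theorem \ref{interval}}\label{s33}

For the weight \eqref{map} the $\alpha_n$ are real. The formulas of Szeg\H{o} and Geronimus (\cite[Theorem 11.5]{Sz}, \cite[Section 13.1]{Si}) read, with $x=(z+1/z)/2$,
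\begin{gather*}
(2z)^nP_n(x)=\frac{\Phi_{2n}(z)+\Phi_{2n}^*(z)}{1-\alpha_{2n-1}},\qquad k_n^2=\frac{4^n}{2\pi}\,\kappa_{2n}^2(1-\alpha_{2n-1}),\\
4a_n^2=(1-\alpha_{2n-3})(1-\alpha_{2n-2}^2)(1+\alpha_{2n-1}),\qquad
2b_n=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
\end{gather*}
The first line gives $p_n(\cos\theta)=\sqrt{2/\pi}\,(1-\alpha_{2n-1})^{-1/2}\Re[e^{-in\theta}\varphi_{2n}^*(e^{i\theta})]$. So \eqref{loc}, with degree $2n$ and $s=-2it$, implies \eqref{locint}.

Now let $w$ be as in \eqref{w}. By \eqref{magnus} and \eqref{shift}, for each fixed $l$,
\begin{equation}\label{al}
2n\,\alpha_{2n-1-l}=-\int\zeta^l\Theta_{2n}\,d\nu+o(1).
\end{equation}
With \eqref{kappa} this gives the formula for $k_n$. It also gives
\[
a_n=\frac12-\frac1{8n}\int(1-\zeta^2)\Theta_{2n}\,d\nu+o\Big(\frac1n\Big),\qquad b_n=-\frac1{4n}\int(\bar\zeta-\zeta)\Theta_{2n}\,d\nu+o\Big(\frac1n\Big).
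\]
The points $\pm1$ contribute nothing, and the two semicircles give conjugate contributions. This proves the formulas for $a_n$ and $b_n$.

Finally, \eqref{rec} yields $\Phi_{2n}(z)=z^{2n}-\sum_{l<2n}z^l\alpha_{2n-1-l}\Phi_{2n-1-l}^*(z)$. Since $n|\alpha_{2n-1-l}|\le C(l+1)$, we may insert \eqref{al} term by term:
\[
2n\,\Phi_{2n}(z)=\frac1{D(z)}\int\frac{\Theta_{2n}(\zeta)}{1-z\zeta}\,d\nu(\zeta)+o(1)
\]
locally uniformly in $\DD$. Combining this with Theorem~\ref{outer} and with \eqref{al} for $l=0$, we get the formula for $P_n$.

\subsection{Toeplitz determinants. Proof of Theorem \ref{det}}

We compare $W$ with the analytic weight $|D_n|^2$. Denote by $Q_{k,n}$ and $\eps_{k,n}$ the quantities $Q_k$ and $\eps_k$ for the latter. We claim that for $W\in\cW(M,p)$, with $C=C(M,p)$,
\begin{equation}\label{AB}
|\eps_k-\eps_{k,n}|\le\frac{C\|V\|_*^2}{k}\Big(\frac kn\Big)^{1/q}\quad(1\le k<n),\qquad \eps_{k,n}\le\frac{C\|V\|_*^2\,n}{k^2}\quad(k\ge n).
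\end{equation}

Let $k<n$. By \eqref{sup} and \eqref{bloch}, both $|Q_k|$ and $|Q_{k,n}|$ are at most $C/|D_k|$ on $\T$. Using each polynomial as a competitor in the other extremal problem, we get
\[
|\eps_k^{1/2}-\eps_{k,n}^{1/2}|\le C\Big\|\frac{D-D_n}{D_k}\Big\|_2\le C\,\Big\||V-V_n|\Big(2+\Big|\frac D{D_k}-1\Big|+\Big|\frac{D_n}{D_k}-1\Big|\Big)\Big\|_2 .
\]
Here $D_n/D_k$ is a dilate of $D/D_{k'}$, where $1/k'=1/k-1/n$. Hence the last two terms in the bracket have $L^p$ norm $O(k^{-1/p})$. By Lemma~\ref{linear}, the right side is at most $C\|V\|_*k^{-1/p}n^{-1/q}$. Together with \eqref{energy} this proves the first bound.

For $k\ge n$, Lemma~\ref{linear} shows that $V_n-(V_n)_k$ has $L^2$ norm $O(\|V\|_*n^{1/2}/k)$ and supremum $O(\|V\|_*n/k)$. Using also the bound for $\|V_n'\|_2$, we get $\cN_{k,\T}(V_n)\le C\|V\|_*(n/k)^{1/2}$. The second bound follows from \eqref{energy}.

The strong Szeg\H{o} theorem for the analytic weight $|D_n|^2$ states that $-\sum_{k\ge0}\log(1-\eps_{k,n})=\sum_kk|v_k|^2e^{-2k/n}$. Therefore
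\begin{equation}\label{diff}
\log T_n-\sum_{k\ge1}k|v_k|^2e^{-2k/n}=\sum_{k<n}\log\frac{1-\eps_{k,n}}{1-\eps_k}+\sum_{k\ge n}\log(1-\eps_{k,n}).
\end{equation}
All $\eps_k$ and $\eps_{k,n}$ are at most $1-1/\|W\|_1$, and the term $k=0$ tends to zero. Write the remaining sum as the integral over $\tau>0$ of $n$ times the term with $k=\lceil n\tau\rceil$. By \eqref{AB} the integrand is $O(\min(\tau^{1/q-1},\tau^{-2}))$. We apply Proposition~\ref{sum} with degree $k$ and dilation parameter $k/n\to\tau$. By dominated convergence, \eqref{diff} tends to
\[
\int_0^\infty\sum_j\big(|\gamma_j|^2\mathbf 1_{\tau<1}-\eps(\gamma_j,\tau)\big)\frac{d\tau}\tau .
\]
The model weights with exponents $\gamma_j$ lie in a common class. So \eqref{AB}, applied to them, bounds the $j$th term of the integrand by $C|\gamma_j|^2\min(\tau^{1/q-1},\tau^{-2})$. Thus the limit of \eqref{diff} is an absolutely convergent sum $\sum_jc_2(\gamma_j)$, where $c_2(\gamma)$ is the limit of \eqref{diff} for the model weight. For that weight $\sum k|v_k|^2e^{-2k/n}=|\gamma|^2\log(n/2)+o(1)$, and Proposition~\ref{model} gives
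\[
c_2(\gamma)=\log\frac{|G(1+\gamma)|^2}{G(1+2\Re\gamma)}+|\gamma|^2\log2 .
\]
It remains to change the cutoff. By \eqref{ap}, the sequence $k^2|v_k|^2$ has Ces\`aro mean $\sigma$. Summation by parts gives
\[
\sum_{k\ge1}k|v_k|^2\big(e^{-2k/n}-\mathbf 1_{k\le n}\big)\to\sigma\int_0^\infty\big(e^{-2x}-\mathbf 1_{x\le1}\big)\frac{dx}x=-\sigma(c_E+\log2),
\]
and \eqref{FH} follows.

\subsection{Necessity of the hypothesis. Proof of Theorem \ref{converse}}

Assume (i). Only the doubling property remains to be proved. Let $I$ be an arc of length $1/n$, $n\ge1$, centered at $\zeta$. By \eqref{temp} and the definition of $\cW(M,p)$, we have $\int_{2I}W\,dm\le C|D_n(\zeta)|^2/n$. By Lemma~\ref{linear} the mean of $|V-V_n|$ over $I$ is bounded, so Jensen's inequality gives $\int_IW\,dm\ge c|D_n(\zeta)|^2/n$.

Assume (ii), and put $r_n=e^{-1/n}$. We have $\eps_n=O(1/n)$.

\emph{Step 1: $\|V\|_*<\infty$.} For a doubling weight, the Bernstein inequality of Mastroianni and Totik \cite{MT} states that $\|Q'D\|_2\le Ck\|QD\|_2$ when $\deg Q\le k$. Apply it to $Q_k-Q_{\lfloor k/2\rfloor}$, whose product with $D$ has norm $O(k^{-1/2})$, and iterate. Differentiating also $Q_kD=1-E_k$, we obtain
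\begin{equation}\label{der}
\|Q_k'D\|_2\le Ck^{1/2},\qquad (1-E_k)V'=-Q_k'D-E_k' .
\end{equation}
Take $k=Ln$, with the integer $L$ so large that $|E_k|\le1/2$ on $|z|=r_n$; this is possible by \eqref{point}. Since $\|E_k'(r_n\cdot)\|_2\le Cn\|E_k\|_2$, we get $\|V'(r_n\cdot)\|_2^2\le Cn$. Hence $\sum_{l\le n}l^2|v_l|^2\le Cn$, and $\|V\|_*<\infty$. In particular, $|V'|\le Cn$ on $|z|=r_n$.

\emph{Step 2: local behavior of $D$.} Let $\zeta=\zeta_j$, $\gamma=\gamma_j$ and $\Re s>0$. Use \eqref{point} and \eqref{loc} with degree $Ln$. For each large $L$, as $n\to\infty$,
\[
\frac{D(\zeta e^{-s/n})}{D(\zeta e^{-1/n})}=\Big(\frac{F_\gamma(L)}{F_\gamma(Ls)}+o(1)\Big)\big(1+O(L^{-1/2})\big).
\]
Letting $L\to\infty$ and using \eqref{Finf}, we see that the left side tends to $s^\gamma$. By Step 1 and \eqref{bloch} the convergence is locally uniform. Hence, for $z=\zeta e^{-s/n}$ and locally uniformly in $\Re s>0$,
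\begin{equation}\label{two}
\frac{zV'(z)}n\to-\frac\gamma s,\qquad E_n(z)\to1-s^\gamma F_\gamma(s).
\end{equation}

\emph{Step 3: concentration of $E_n$.} The functions $E_n(\zeta e^{-iy/n})\mathbf 1_{|y|<\pi n}$ are bounded in $L^2(\R)$. The rescaled Poisson kernels of the disk converge in $L^2(\R)$ to those of the half-plane. So by \eqref{two} every weak limit point has Poisson integral $1-s^\gamma F_\gamma(s)$. The same is true for the model weight, and therefore the weak limit is $\cE_{\gamma,0}$. By weak lower semicontinuity of the norm and \eqref{kappa},
\[
\limsup_n\ n\|E_n\|^2_{L^2(\Omega)}\le\sigma-\sum_{j\le J}\frac1{2\pi}\int_{-R}^R|\cE_{\gamma_j,0}|^2dy .
\]
As $\eps(\gamma_j,0)=|\gamma_j|^2$, we conclude that $\Lim n\|E_n\|^2_{L^2(\Omega)}=0$.

\emph{Step 4: concentration of $V'$.} Fix $L$ and now take $k=\lfloor n/L\rfloor$. For $z\in\T$, let $f_n(z)$ be the Poisson integral of $|E_k|$ at $r_nz$. Then
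\[
|E_k(r_nz)|+n^{-1}|E_k'(r_nz)|\le Cf_n(z).
\]
We claim that $\Lim n\|f_n\|^2_{L^2(\Omega)}=0$. Split $|E_k|$ into its restrictions to $\Omega(k,J,R')$ and to the complement. The first part is controlled by Step 3 when $J$ and $R'$ are large. The second part affects $\Omega(n,J,R)$ only through the Poisson kernel at distances at least $R/n-R'/k$. For fixed $R'$, the mass of that part of the kernel tends to zero as $n\to\infty$ and then $R\to\infty$. This proves the claim.

By \eqref{der}, $V'=E_kV'-E_k'-Q_k'D$. With Step 1 this gives
\[
\Lim\,n^{-1}\|V'(r_n\cdot)\|^2_{L^2(\Omega)}\le C/L .
\]
Since $L$ is arbitrary, the left side is zero. The same holds for $\Lambda^J$ in place of $V$, because the corresponding quantity is $O_J(1/R)$. On $\T\setminus\Omega$, which has measure $O_{J,R}(1/n)$, relation \eqref{two} shows that $n^{-1}(V-\Lambda^J)'(r_nz)\to0$ uniformly. Therefore
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\ n^{-1}\|(V-\Lambda^J)'(r_n\cdot)\|_2^2=0,
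\]
and Parseval's identity gives \eqref{ap}.

\subsection{Localization. Proof of Proposition \ref{localization}}

We use the entries of the Fokas--Its--Kitaev matrix \cite{FIK,BDJ}; no normalization of the measures is assumed here. Let $\mathcal C[\varrho](z)=\int(1-z\bar\xi)^{-1}d\varrho(\xi)$. If $f$ is a polynomial, then so is $f\,\mathcal C[\varrho]-\mathcal C[f\varrho]$. For $i=1,2$, suppressing $n$, put
\[
f_i=\kappa_n(\mu_i)\varphi_n^*(\cdot;\mu_i),\quad g_i=\Phi_{n+1}(\cdot;\mu_i),\quad A_i=\mathcal C[\xi^{-n-1}g_i\mu_i],\quad B_i=\mathcal C[\xi^{-n-1}f_i\mu_i].
\]
By orthogonality, $A_i=O(z^{-n-2})$ and $B_i=-z^{-n-1}+O(z^{-n-2})$ at infinity. The function $f_iA_i-g_iB_i$ is a polynomial, so it equals $1$. Consequently
\begin{equation}\label{ratio}
f_1=Xf_2+Yg_2,\qquad X=f_1A_2-g_2B_1,\qquad Y=f_2B_1-f_1B_2 .
\end{equation}
Up to polynomials, $X$ and $Y$ are Cauchy transforms of multiples of $\mu_1-\mu_2$. Thus they are analytic across $I$.

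The following bounds are uniform in $n$. In $\DD$ we have $|f_i|+|g_i|\le\exp(C/(1-|z|))$, because $\|\varphi_n^*D\|_2\le1$, $|\varphi_n|\le|\varphi_n^*|$ and $\log|D(z)|\ge-C/(1-|z|)$. By reflection, $|f_i|+|g_i|\le|z|^{n+1}\exp(C/(|z|-1))$ for $1<|z|<2$. The expansions of $A_i$ and $B_i$ at $0$ and at $\infty$ have bounded coefficients, so in the same regions
\[
|A_i|+|B_i|\le\frac{C\min(1,|z|^{-n-1})}{|1-|z||}.
\]
Hence $|X|+|Y|\le\exp(C/|1-|z||)$ for $|z|<2$.

Levinson's theorem \cite[Chapter VII]{Ko} says that functions analytic in a rectangle $|x|<a$, $|y|<b$ and bounded there by $L(y)$ form a normal family, provided $\int\log^+\log^+L(y)\,dy<\infty$. Applying it in the variable $-i\log z$, we see that $X$ and $Y$ form normal families near each point of $I$.

In $\DD$, Szeg\H{o}'s theorem gives $g_i\to0$ and $f_i\to1/(D(0;\mu_i)D(z;\mu_i))$. Also $B_i\to0$, since its Taylor coefficients $\kappa_n\int\xi^{-k-1}\ol{\varphi_n}\,d\mu_i$ tend to zero by Bessel's inequality. Thus $f_2A_2\to1$, and
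\[
X\to\frac{D(0;\mu_2)D(z;\mu_2)}{D(0;\mu_1)D(z;\mu_1)},\qquad Y\to0 .
\]
By Vitali's theorem the convergence is locally uniform in a neighborhood of $\DD\cup I$. In particular the limit of $X$ continues across $I$, and it has no zeros there since the roles of $\mu_1$ and $\mu_2$ can be exchanged. In $\ol\DD$ we have $|\Phi_{n+1}|\le2|\Phi_n^*|$, so $|g_2|\le C|f_2|$. Dividing \eqref{ratio} by $f_2$ and using $\kappa_n(\mu_i)\to1/D(0;\mu_i)$ completes the proof.

\section{The model weight and the confluent hypergeometric function}\label{s4}

The formulas of this section are known: the polynomials are Askey's \cite{As}, and the determinant was evaluated by B\"ottcher and Silbermann \cite{BS}. We include the short verification, which does not use the preceding sections.

\begin{proposition}\label{model}
Let $D(z)=(1-z)^\gamma$ with $\Re\gamma>-1/2$. Then $n^{-\gamma}\Phi_n^*(e^{-s/n})\to F_\gamma(s)$ locally uniformly in $\C$, and
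\[
\kappa_n^2=1-\frac{|\gamma|^2}n+O(n^{-2}),\qquad n\alpha_{n-1}=-\gamma\,\frac{\Gamma(1+\bar\gamma)}{\Gamma(1+\gamma)}\,n^{\gamma-\bar\gamma}+o(1),\qquad T_n\sim\frac{|G(1+\gamma)|^2}{G(1+2\Re\gamma)}\,n^{|\gamma|^2}.
\]
Moreover,
\begin{equation}\label{Finf}
s^\gamma F_\gamma(s)\to1\quad\text{as $s\to\infty$ along any ray in $\Re s>0$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma\ne0$ and $b=1+\gamma+\bar\gamma$. We claim that
\begin{equation}\label{askey}
\Phi_n^*(z)=\frac{(b)_n}{(1+\bar\gamma)_n}\sum_{l=0}^n(-1)^l\binom nl\frac{(\gamma)_l}{(b)_l}(1-z)^l .
\end{equation}
By the Chu--Vandermonde identity, the right side equals $1$ at $z=0$. Cauchy's beta integral gives
\[
\int(1-z)^lz^{-k}W\,dm=\frac{(-1)^k\,\Gamma(b+l)}{\Gamma(1+\gamma+l-k)\,\Gamma(1+\bar\gamma+k)} .
\]
For $1\le k\le n$, the quantity $(\gamma)_l/\Gamma(1+\gamma+l-k)$ is a polynomial in $l$ of degree $k-1$, so its $n$th difference vanishes. Hence the right side of \eqref{askey} is orthogonal to $z,\dots,z^n$, which proves \eqref{askey}. The case $k=0$ and the coefficient of $z^n$ give
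\[
\kappa_n^{-2}=\frac{n!\,\Gamma(n+b)}{|\Gamma(n+1+\gamma)|^2},\qquad \alpha_{n-1}=-\frac{(\gamma)_n}{(1+\bar\gamma)_n},\qquad T_n=\frac{|G(1+\gamma)|^2}{G(b)}\,\frac{G(n+1)G(n+b)}{|G(n+1+\gamma)|^2}.
\]
The asymptotic formulas follow from the Stirling expansions of $\Gamma$ and $G$, and from passing to the limit term by term in \eqref{askey}. Relation \eqref{Finf} is the classical asymptotics ${}_1F_1(\gamma;b;-s)\sim s^{-\gamma}\,\Gamma(b)/\Gamma(b-\gamma)$.
\end{proof}

\end{document}
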